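# A SHORT PROOF OF BAHADUR OPTIMALITY FOR COMBINED CONFIDENCE DISTRIBUTIONS

Claude

*Autonomous unpublished manuscript*

Singh, Xie and Strawderman (2005) found the largest Bahadur slope attainable by a monotone combination of independent confidence distributions, and showed that the double exponential rule attains it in both tails. This note proves their theorem without computing the distribution of any combining statistic. After a change of scale, the double exponential score lies between $u$ and $u/(1-u)$. One application of Markov's inequality then replaces both the recursion for double exponential convolutions and the chi-square tail estimate. The argument covers zero and infinite slopes and gives an explicit remainder.

**1. Introduction and motivations.** A confidence distribution records, in one data-dependent distribution function, confidence limits of every level for a parameter. Independent studies can be merged by applying a $p$-value combination rule to their confidence distributions at each parameter value [Singh, Xie and Strawderman (2005) and Xie, Singh and Strawderman (2011)]. The following definition is that of Schweder and Hjort (2002) and of Singh, Xie and Strawderman (2005), cited below as SXS.

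DEFINITION 1.1. A *confidence distribution* (CD) for a real parameter $\theta$ is a sample-dependent continuous distribution function $H(\cdot)$ such that $H(\theta_0)$ is $U(0,1)$ distributed when $\theta_0$ is the true value.

For $p$-values, Littell and Folks (1971, 1973) showed that the product rule of Fisher (1932) has the best possible Bahadur slope. Other rules, among them the logit rule, share this property [Berk and Cohen (1979) and Mudholkar and George (1979)]; see Fang, Chang and Tseng (2022) for further examples. For a CD two tails matter. The main result of SXS, their Theorem 3.2, is that the double exponential rule is optimal in both, and that Fisher's rule and its mirror image are each optimal in one.

Their proof, the only one of that theorem known to us, has two halves. The bound for arbitrary rules is a one-line argument of Littell and Folks (1973), which we keep. The work lies in attaining the bound. For this SXS determine the $L$-fold convolution of the double exponential distribution, by an induction that conditions on three sign patterns and yields an integral recursion for a sequence of polynomials. The other two rules are treated separately, through chi-square tails.

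We replace this second half by a pointwise comparison of scores, which amounts to the inequality $4u(1-u)\le 1\le 4u$ on $[\frac12,1)$. There is no induction and no convolution, and the only integral is $\int_0^1u^{-s}\,du$. We have not seen this comparison used for the theorem. The tools that accompany it are standard. The Markov step is the method of Chernoff (1952), which Rubin-Delanchy, Heard and Lawson (2019), for example, apply to Fisher's statistic. The Borel–Cantelli step expresses the familiar fact that a null $p$-value has slope zero; Fang, Chang and Tseng [(2022), Lemma 1] also use this fact to admit studies with zero slope.

Section 2 states the basic inequality and the theorem. Section 3 gives examples of the boundary cases. The Appendix contains the complete proof, which uses no result from the papers cited.

**2. Combination of CDs and the product of their tails.**

2.1. *Combination rules and a two-sided bound.* Let $H_1,\ldots,H_L$ be independent CDs with common true value $\theta_0$. Their sample sizes are $n_1=n$ and $n_j=\{\lambda_j+o(1)\}n$, where $0<\lambda_j<\infty$. Let $\mathbf U=(U_1,\ldots,U_L)$ have independent $U(0,1)$ coordinates, and write $P_{\mathbf U}$ for probability over $\mathbf U$ with the data held fixed.

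A *combination rule* is a continuous function $g_c$ on $[0,1]^L$, nondecreasing in each coordinate, such that $g_c(\mathbf U)$ has a continuous distribution. It yields the combined CD

$$
H_c(y)=P_{\mathbf U}\{g_c(\mathbf U)\le g_c(H_1(y),\ldots,H_L(y))\}. \tag{2.1}
$$

Three rules are singled out.

- $g_c(\mathbf u)=-\sum_j\log(1-u_j)$ gives $H_{E1}$.
- $g_c(\mathbf u)=\sum_j\log u_j$, Fisher's rule, gives $H_{E2}$.
- $g_c(\mathbf u)=\sum_jDE^{-1}(u_j)$ gives $H_{DE}$. Here $DE$ is the standard double exponential distribution function, so $DE^{-1}(u)$ equals $\log(2u)$ for $u\le\frac12$ and $-\log\{2(1-u)\}$ for $u\ge\frac12$.

These three rules may take infinite values on the boundary of the cube. With probability one $0<H_j(\theta_0)<1$ for all $j$ and $n$, so $+\infty$ and $-\infty$ never occur in the same sum in (2.1).

The theorem rests on comparing $H_c$ with the product of its inputs.

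LEMMA 2.1. *Let $p(y)=\prod_{j=1}^LH_j(y)$.*

(a) *For every combination rule and every $y$, $H_c(y)\ge p(y)$.*

(b) *Let $H_c$ be $H_{E2}$ or $H_{DE}$. Almost surely, for all large $n$,*

$$
H_c(y)\le n^{3L}p(y)^{1-1/n}\qquad\text{for all }y\le\theta_0 .
$$

2.2. *Bahadur optimality.* Efficiency is measured by the exponential rate at which a CD loses its mass away from $\theta_0$.

DEFINITION 2.1. A CD $H$ based on $m$ observations has *Bahadur slope* $S$ if, for each $\varepsilon>0$, almost surely,

$$
S(-\varepsilon)=-\lim_{m\to\infty}\frac1m\log H(\theta_0-\varepsilon),\qquad
S(\varepsilon)=-\lim_{m\to\infty}\frac1m\log\{1-H(\theta_0+\varepsilon)\}.
$$

The values $0$ and $+\infty$ are allowed. For a combined CD, $m=n_1+\cdots+n_L$.

THEOREM 2.2 (SXS, Theorem 3.2). *Suppose that $H_j$ has slope $S_j$ for $j=1,\ldots,L$. Put $A(t)=\sum_j\lambda_jS_j(t)$ and $\Lambda=\sum_j\lambda_j$, and let $\varepsilon>0$.*

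(i) *For every combination rule, almost surely,*

$$
-\liminf_{n\to\infty}\frac1n\log H_c(\theta_0-\varepsilon)\le A(-\varepsilon),\qquad
-\liminf_{n\to\infty}\frac1n\log\{1-H_c(\theta_0+\varepsilon)\}\le A(\varepsilon).
$$

*If $H_c$ has a slope $S_c$, then $S_c(\pm\varepsilon)\le A(\pm\varepsilon)/\Lambda$.*

(ii) *The limits defining the following four slopes exist almost surely, and*

$$
S_{E2}(-\varepsilon)=S_{DE}(-\varepsilon)=A(-\varepsilon)/\Lambda,\qquad
S_{E1}(\varepsilon)=S_{DE}(\varepsilon)=A(\varepsilon)/\Lambda .
$$

The null set in Lemma 2.1 does not depend on $y$. Hence, outside that one set, the conclusions hold simultaneously for all $\varepsilon$ at which the input limits hold.

REMARK 2.1. The proof shows why the double exponential rule succeeds on both sides. By (A.1) and (A.2) below, at every sample size,

$$
H_{DE}(y)\le H_{E2}(y)\qquad\text{whenever all }H_j(y)\le\tfrac12 .
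$$

By reflection, $1-H_{DE}(y)\le1-H_{E1}(y)$ whenever all $H_j(y)\ge\frac12$. Thus, outside the range of the study medians, each tail of $H_{DE}$ is at most that of the version of Fisher's rule suited to that side.

REMARK 2.2. Lemma 2.1 gives more than the limit. If $A(-\varepsilon)<\infty$, then almost surely

$$
0\le\log H_{DE}(\theta_0-\varepsilon)-\sum_{j=1}^L\log H_j(\theta_0-\varepsilon)\le3L\log n+O(1),
$$

and likewise in the right tail.

**3. Examples.** The first two examples show that both extreme values of the slope occur for exact CDs. The third explains why the proof has a Borel–Cantelli step.

EXAMPLE 3.1. *Infinite slope.* Let $Y$ be the maximum of $n$ observations from $U[0,\theta]$. Take $H(y)=1-(Y/y)^n$ for $y\ge Y$ and $H(y)=0$ otherwise, as in Example 4.1 of SXS. Since $Y\to\theta_0$ almost surely, $H(\theta_0-\varepsilon)$ is eventually zero, and $S(-\varepsilon)=\infty$.

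EXAMPLE 3.2. *Zero slope.* For independent $N(\theta,1)$ observations, let $H(y)=\Phi(y-X_n)$, which uses only the last one. As $n$ varies, the variables $-\log H(\theta_0-\varepsilon)$ are i.i.d. with finite mean, so $S(-\varepsilon)=0$. However, $\limsup_nH(\theta_0-\varepsilon)=1$ almost surely. Such a study contributes arbitrarily large positive terms to the double exponential sum, and one must check that they do not cancel the other studies.

EXAMPLE 3.3. *Slopes alone are not enough.* Let $\theta_0=0$, $L=2$ and $n_1=n_2=n$. Consider the nonrandom distribution functions $H_1(y)=DE(ny)$ and $H_2(y)=DE(n(y+1))$, which are not CDs. All the limits in Definition 2.1 exist, with $S_1(-\frac12)=\frac12$ and $S_2(-\frac12)=0$. The two scores cancel at $y=-\frac12$, so $H_{DE}(-\frac12)=\frac12$. The combined slope there is $0$, whereas the formula in Theorem 2.2(ii) gives $\frac14$.

Any proof that admits zero slopes must therefore use the uniformity of $H_j(\theta_0)$. This step is not spelled out in SXS; here it is (A.3). When all $S_j(-\varepsilon)$ are positive it can be omitted, because $H_j(\theta_0-\varepsilon)\to0$.

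## APPENDIX

**A.1. Proofs in Section 2.**

PROOF OF LEMMA 2.1. Write $u_j=H_j(y)$ and $p=p(y)$.

(a) This is the argument of Littell and Folks (1973). By monotonicity, the event in (2.1) contains the box $\{U_1\le u_1,\ldots,U_L\le u_L\}$, whose probability is $p$.

(b) Exponentiating the sums in (2.1) puts both rules in the form

$$
H_c(y)=P_{\mathbf U}\Big\{\prod_jw(U_j)\le\prod_jw(u_j)\Big\}. \tag{A.1}
$$

For $H_{E2}$, $w(u)=u$. For $H_{DE}$, $w(u)=\frac12\exp\{DE^{-1}(u)\}$, which equals $u$ on $[0,\frac12]$ and $1/\{4(1-u)\}$ on $[\frac12,1)$. On the latter interval $4u(1-u)\le1\le4u$, so in both cases

$$
u\le w(u)\le\frac{u}{1-u},\qquad0\le u<1. \tag{A.2}
$$

The probabilities $P\{1-H_j(\theta_0)<n^{-2}\}=n^{-2}$ are summable. By the Borel–Cantelli lemma, almost surely, for all large $n$,

$$
1-u_j\ge1-H_j(\theta_0)\ge n^{-2}\qquad\text{for all }j\text{ and all }y\le\theta_0. \tag{A.3}
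$$

Thus $w(U_j)\ge U_j$ and $w(u_j)\le n^2u_j$ in (A.1). Take $s=1-1/n$, so that $E\,U_1^{-s}=1/(1-s)=n$. Markov's inequality for $\prod_jU_j^{-s}$ gives

$$
H_c(y)\le P_{\mathbf U}\Big\{\prod_jU_j\le n^{2L}p\Big\}\le(n^{2L}p)^s\,n^L\le n^{3L}p^s .
$$

If $p=0$, every term in this display is zero. $\square$

PROOF OF THEOREM 2.2. Consider first the left tail. By Definition 2.1, almost surely,

$$
a_n:=-\frac1n\log p(\theta_0-\varepsilon)=\sum_j\frac{n_j}{n}\Big\{-\frac1{n_j}\log H_j(\theta_0-\varepsilon)\Big\}\longrightarrow A(-\varepsilon)\in[0,\infty].
$$

Taking logarithms in Lemma 2.1 gives

$$
\Big(1-\frac1n\Big)a_n-\frac{3L\log n}{n}\le-\frac1n\log H_c(\theta_0-\varepsilon)\le a_n .
$$

The right inequality holds for every rule. The left one holds for $H_{E2}$ and $H_{DE}$, almost surely for all large $n$. Both outer terms tend to $A(-\varepsilon)$, and $m/n\to\Lambda$. This proves all the claims at $-\varepsilon$.

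For the right tail, apply these claims to the CDs $1-H_j(-y)$ for $-\theta$, whose slopes are $S_j(-t)$, and to the rule $-g_c(\mathbf 1-\mathbf u)$. Since $\mathbf 1-\mathbf U$ has the law of $\mathbf U$ and $g_c(\mathbf U)$ has no atoms, the resulting combined CD is $1-H_c(-y)$. Its value at $-\theta_0-\varepsilon$ is $1-H_c(\theta_0+\varepsilon)$. This reflection turns the rule $E1$ into $E2$ and leaves the rule $DE$ unchanged, so all the claims at $+\varepsilon$ follow. $\square$

REMARK A.1. SXS call their rules "monotonic." We read this as nondecreasing, as they do in their Lemma A.1, so that $H_c$ is a distribution function. Part (i) remains true if $g_c$ is nonincreasing in some coordinates. Reversing those sides of the box and using (A.3) gives $H_c(y)\ge n^{-2L}p(y)$ for $y\le\theta_0$ and large $n$, which suffices.
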